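# Spatially coupled MacKay–Neal codes achieve capacity for all but three degree triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which spatially coupled regular $(\ell,r,g)$ MacKay–Neal ensembles, with $\ell>r\ge2$ and $g\ge2$, achieve capacity under belief propagation on every binary-input memoryless symmetric channel. All of them do, except $(3,2,2)$, $(4,2,2)$ and $(5,2,2)$. Capacity was previously known only for $(\ell,3,3)$, and failure was known for these three triples. In particular, every rational rate in $(0,1)$ is attained at fixed degrees. We also give an explicit coupling width, inversely proportional to the gap to capacity, and a single code sequence that works on all channels of capacity above the rate.

## 1. Introduction

Fix integers $\ell>r\ge2$ and $g\ge2$, and put $R=r/\ell$. We use the terminated, uniformly smoothed MacKay–Neal (MN) ensemble of Kasai [1, §3].

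Each section has $RM$ punctured variables of degree $\ell$, $M$ transmitted variables of degree $g$, and $M$ checks. Each check has $r$ punctured sockets and $g$ transmitted sockets. The variable sockets of each type in section $i$ are split at random into $w$ equal groups, which are matched at random to check sockets in sections $i,\dots,i+w-1$. All variables outside sections $1,\dots,L$ are fixed to zero.

Call $(\ell,r,g)$ **capacity-achieving** if, for every binary-input memoryless symmetric (BMS) channel $c$ of capacity $C(c)>R$, there is a width $w$ such that density evolution for belief propagation (BP) converges to perfect information for every $L$.

### Previous results

Coupled MN codes were introduced by Kasai and Sakaniwa [5]. On the erasure channel they achieve capacity for $(\ell,2,2)$ [6], for $(\ell,3,3)$ [7], and in fact for all degrees [2].

For general BMS channels, the best known results are due to Kasai [1].

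* The triples $(\ell,3,3)$ with $\ell\ge4$ are capacity-achieving [1, Theorem 1.1]. This gives the rates $3/\ell$. For $\ell\le32$ the proof uses a computer certificate with 3,599 rectangles. The width is not explicit, and the code sequence may depend on the channel.
* The triples in
$$\mathcal E=\{(3,2,2),\ (4,2,2),\ (5,2,2)\}$$
are not capacity-achieving [1, Theorem 1.2]. This agrees with the replica analysis of Tanaka and Saad [8].

The other triples were undecided, and [1] explicitly leaves open the family $(\ell,2,2)$ with $\ell\ge6$. The later results on Markov noise [3] and on MAP decoding of uncoupled codes [4] also concern only $(\ell,3,3)$. Coupled regular LDPC codes achieve capacity universally, but their degrees grow as the gap to capacity closes [9].

### New result

**Theorem 1.** *Let $\ell>r\ge2$ and $g\ge2$. The triple $(\ell,r,g)$ is capacity-achieving if and only if it is not in $\mathcal E$. For every triple outside $\mathcal E$, the following hold.*

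*(i) If $\delta>0$, $C(c)\ge R+\delta$, and*
$$w>\frac{\mathcal K\,(8\ell)^{2g}}{2\delta},\qquad \mathcal K=(r+g-1)^2\,[r(\ell-1)+g(g-1)],$$
*then terminated density evolution converges to perfect information for every $L$.*

*(ii) There is one sequence of codes from these ensembles, with iteration counts, chosen independently of the channel, whose actual transmitted rate tends to $R$. For every $\delta>0$, its average BP bit error probabilities, for both punctured and transmitted bits, tend to zero uniformly over BMS channels with $C(c)\ge R+\delta$. The decoder knows the channel.*

The "only if" direction is [1, Theorem 1.2]. The "if" direction is new for every $(r,g)\ne(3,3)$. The explicit width in (i) and the universality in (ii) are new even for $r=g=3$. As in [1], the conclusions concern bit error rather than block error.

We use the general threshold-saturation theorem of [1], so the task is to control the sign of a potential at fixed points. The main step bounds that potential by an information quantity attached to a single repetition code (Lemma 3). This reduces all cases with $r\ge3$ to repetition length four, and the case $r=2$, $\ell\ge6$ essentially to length six. The remaining triples are treated by a Hardy-type inequality for moment sequences. The only numerical work is the evaluation of elementary functions at the points displayed below.

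## 2. Preliminaries

### 2.1 BMS densities

We use the standard calculus of [10, §II]; see also [1, §2]. A BMS density $x$ is described by the law of its reliability $D\in[0,1]$. Let $\Delta_0$ and $\Delta_\infty$ denote absent and perfect information, and let $\mathrm{BSC}_p$ have $D^2=p$. Put
$$M_k(x)=\mathbb E D^{2k},\qquad Z(x)=\mathbb E\sqrt{1-D^2},$$
$$\gamma=\frac1{2\ln2}=0.72134\ldots,\qquad \gamma_k=\frac{\gamma}{k(2k-1)},\qquad \sum_{k\ge1}\gamma_k=1 .$$
The information and entropy of $x$ are $I(x)=\sum_k\gamma_kM_k(x)$ and $H(x)=1-I(x)$. The capacity of $c$ is $I(c)$. With $h_2$ the binary entropy, the function
$$f(p)=I(\mathrm{BSC}_p)=\sum_k\gamma_kp^k=1-h_2\Big(\frac{1-\sqrt p}{2}\Big)$$
is increasing and convex, and $f(M_1(x))\le I(x)\le M_1(x)$.

Variable convolution $\star$ and check convolution $\boxtimes$ satisfy
$$M_k(x\boxtimes y)=M_k(x)M_k(y),\qquad I(x\star y)=I(x)+I(y)-I(x\boxtimes y).\tag{1}$$
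Write $x\preceq y$ if $y$ is degraded from $x$. Degradation decreases each $M_k$ and increases $Z$. We have $x\star y\preceq x\preceq x\boxtimes y$, and
$$Z(x\star y)=Z(x)Z(y),\qquad Z(x\boxtimes y)\le Z(x)+Z(y),\qquad Z(x)^2\le1-M_1(x).\tag{2}$$

We use two known extremal facts [1, Lemma 5.1 and its proof].

* **(E1)** Replacing $x$ by the BSC with the same $M_1$ does not increase $M_1(x\star y)$.
* **(E2)** Replacing $x$ by the BSC with the same $I$ does not increase $I(x\star y)$ and does not decrease $I(x\boxtimes y)$. This is Mrs. Gerber's lemma [11].

If $u,u'$ are the independent squared reliabilities of $x,y$, then
$$1-M_1(x\star y)=\mathbb E\,\frac{(1-u)(1-u')}{1-uu'}\ge(1-M_1(x))(1-M_1(y)).\tag{3}$$
By the equality in (3), the ratio $M_1/(1-M_1)$ is additive for two BSCs. By (E1), it is superadditive in general. Hence, for $q=M_1(x)$ and $m_j=M_1(x^{\star j})$ with $j\ge1$,
$$\frac{jq}{1+(j-1)q}\le m_j\le1-(1-q)^j\le jq,\qquad m_j\ge\mathcal R_j(q):=M_1(\mathrm{BSC}_q^{\star j}).\tag{4}$$
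We set $m_0=0$. Summing over sign patterns gives
$$1-\mathcal R_3(q)=(1-q)^2\Big[\frac34+\frac{1-q}{4(1+3q)}\Big],$$
$$1-\mathcal R_5(q)=(1-q)^3\Big[\frac58+\frac{5(1-q)}{16(1+3q)}+\frac{(1-q)^2}{16(1+10q+5q^2)}\Big].\tag{5}$$

### 2.2 Density evolution and the potential

Put $d=\ell-1$. Let $a$ and $b$ be the densities of messages leaving punctured and transmitted variables. Set
$$x=a^{\boxtimes(r-1)}\boxtimes b^{\boxtimes g},\qquad y=a^{\boxtimes r}\boxtimes b^{\boxtimes(g-1)},\qquad s=a\boxtimes x=b\boxtimes y .$$
The uncoupled update is
$$\mathsf T_c(a,b)=(x^{\star d},\ c\star y^{\star(g-1)}).$$
The coupled update averages over $w$ neighbouring sections before each check step and each variable step. It starts from $(\Delta_0,c)$ on the active sections and keeps $\mathsf e=(\Delta_\infty,\Delta_\infty)$ elsewhere. The potential of [1] is
$$U(a,b;c)=-(r+g-1)H(s)+rH(x)+gH(y)-RH(x^{\star\ell})-H(c\star y^{\star g}).$$

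We import the following two results, proved in [1] for all $\ell>r\ge2$ and $g\ge2$.

**Descent** [1, Lemma 7.1 and its proof]. If $(a,b)\preceq\mathsf T_c(a,b)$, then the iterates converge to a fixed point of $\mathsf T_c$ whose potential is at most $U(a,b;c)$.

**Saturation** [1, Theorem 7.3]. Suppose $U\ge\Delta>0$ at every fixed point of $\mathsf T_c$ other than $\mathsf e$. If $w>\mathcal K/(2\Delta)$, then terminated density evolution converges to perfect information for every $L$.

Sections 3–6 prove the following statement.

**Theorem 2.** *If $(\ell,r,g)\notin\mathcal E$ and $I(c)=R$, then $U\ge0$ at every fixed point of $\mathsf T_c$.*

## 3. Reduction to a repetition code

For any BMS density $x$, define
$$\Gamma_\ell(x)=\ell\,I(x^{\star(\ell-1)})-(\ell-1)\,I(x^{\star\ell}).$$
This is Han's dual total correlation [12] of $\ell$ conditionally independent observations of one uniform bit.

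By (1), $I(x^{\star(j+1)})-I(x^{\star j})=I(x)-I(x\boxtimes x^{\star j})$. Telescoping gives
$$\Gamma_\ell(x)=\sum_{k\ge1}\gamma_kM_k(x)\sum_{j=0}^{d-1}\big[M_k(x^{\star d})-M_k(x^{\star j})\big].\tag{6}$$
Every bracket in (6) is nonnegative.

**Lemma 3.** *At a fixed point of $\mathsf T_c$,*
$$U=I(b)-R+RI(a)-(r-R)[I(x)-I(s)]-I(s)-(g-1)[I(y)-I(s)].\tag{7}$$
*If moreover $I(c)=R$, then*
$$U\ \ge\ R\,\Gamma_\ell(x)-I(c\boxtimes y)\ \ge\ R\,[\Gamma_\ell(x)-M_1(y)].\tag{8}$$

*Proof.* At a fixed point, $x^{\star\ell}=a\star x$ and $c\star y^{\star g}=b\star y$. Applying (1) to both gives (7). Since $r-R=Rd$, we also have
$$RI(a)-(r-R)[I(x)-I(s)]=R\,\Gamma_\ell(x).$$
Now add the $g-1$ copies of $y$ to $c$ one at a time:
$$I(b)-I(c)=\sum_{j=0}^{g-2}\big[I(y)-I(y\boxtimes(c\star y^{\star j}))\big].$$
The term $j=0$ is $I(y)-I(c\boxtimes y)$. Every other term is at least $I(y)-I(s)$, because $b\preceq c\star y^{\star j}$. Substituting in (7) gives the first inequality of (8). The second follows from $M_k(y)\le M_1(y)$. ∎

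Suppose $q=M_1(x)>0$, and write
$$m=m_d,\qquad W=q/m,\qquad \Sigma=\sum_{j=0}^{d-1}\Big(1-\frac{m_j}{m}\Big).$$
By (4),
$$\frac1d\le W\le\frac{1+(d-1)q}{d}.\tag{9}$$
Keeping only $k=1$ in (6) gives
$$\Gamma_\ell(x)\ge\gamma\,q\,m\,\Sigma.\tag{10}$$
Furthermore,
$$\Sigma\ \ge\ \sum_{j\ge0}\Big(1-\frac{1-(1-q)^j}{m}\Big)_+\ \ge\ \sum_{j\ge0}(1-jW)_+\ \ge\ \frac12\Big(1+\frac1W\Big).\tag{11}$$
The terms with $j\ge d$ vanish by (4). The last inequality is the trapezoid bound for the convex function $t\mapsto(1-tW)_+$.

## 4. Two inequalities for repetition codes

**Proposition 4.** *Let $x$ be any BMS density, $q=M_1(x)$ and $m=M_1(x^{\star(\ell-1)})$.*

*(A) If $\ell\ge4$, then $\Gamma_\ell(x)\ge m^2\sqrt q$.*

*(B) If $\ell\ge6$ and $q\ge1/8$, then $\Gamma_\ell(x)\ge m^{3/2}\sqrt q$.*

The main tool is a variational lower bound. Define
$$T_\ell(p)=\ell f(p)-I(\mathrm{BSC}_p^{\star\ell}).$$
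This equals $\ell$ minus the entropy of the $\ell$ channel outputs. With $\Lambda(t)=t\log_2t$, we therefore have
$$16\,T_4(p)=2\Lambda(1+6p+p^2)+8\Lambda(1-p^2)+6\Lambda((1-p)^2),$$
$$\begin{aligned}64\,T_6(p)={}&2\Lambda(1+15p+15p^2+p^3)+12\Lambda((1-p)(1+6p+p^2))\\&+30\Lambda((1-p)^2(1+p))+20\Lambda((1-p)^3).\end{aligned}$$

**Lemma 5.** *For even $\ell$ and every $p\in[0,1]$,*
$$\Gamma_\ell(x)\ge\ell f(pm)-T_\ell(p).$$

*Proof.* By (1), any two BMS densities satisfy
$$H(x\star x')=\sum_k\gamma_k(1-M_k(x))(1-M_k(x')).$$
By bilinearity, a difference $\nu$ of two BMS densities satisfies $H(\nu\star\nu)=\sum_k\gamma_kM_k(\nu)^2\ge0$, as in [10, §II].

Let $x_t=(1-t)x+tx'$. The second derivative of $H(x_t^{\star\ell})$ is $\ell(\ell-1)H(\nu\star\nu)$, where $\nu=(x'-x)\star x_t^{\star(\ell/2-1)}$. Thus $I(x_t^{\star\ell})$ is concave in $t$.

Put $a=x^{\star(\ell-1)}$. The tangent bound at $t=0$ gives
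$$\begin{aligned}I(x'^{\star\ell})&\le I(x^{\star\ell})+\ell\,[I(x'\star a)-I(x^{\star\ell})]\\&=\Gamma_\ell(x)+\ell\,[I(x')-I(x'\boxtimes a)].\end{aligned}$$
Take $x'=\mathrm{BSC}_p$ and use $I(x'\boxtimes a)\ge f(pm)$. ∎

*Proof of Proposition 4.* We may assume $q>0$.

**Step 1: induction on $\ell$.** By (6),
$$\Gamma_{\ell+1}-\Gamma_\ell=\ell\,[I(x\boxtimes x^{\star\ell})-I(x\boxtimes x^{\star(\ell-1)})]\ge\gamma\ell q\,(m_\ell-m_{\ell-1}).\tag{12}$$
When $\ell$ increases by one, the right side of (B) increases by at most
$$\tfrac32\sqrt{q\,m_\ell}\,(m_\ell-m_{\ell-1})\le\tfrac32\sqrt\ell\,q\,(m_\ell-m_{\ell-1}).$$
For $\ell\ge6$, this is at most the right side of (12).

For (A), it suffices to show $m_\ell+m_{\ell-1}\le\gamma\ell\sqrt q$. By (4) and Cauchy–Schwarz,
$$m_j\le j\int_0^q(1-t)^{j-1}\,dt\le j\sqrt{\frac q{2j-1}}.$$
For $\ell=4$, use $4/\sqrt7+3/\sqrt5<2.86<4\gamma$. For $\ell\ge5$, use $2m_\ell\le\frac23\ell\sqrt q$.

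It remains to prove $\Gamma_\ell\ge m^\alpha\sqrt q$ for $(\ell,\alpha)=(4,2)$, and for $(\ell,\alpha)=(6,3/2)$ when $q\ge1/8$.

**Step 2: extreme values of $q$.** If $\ell=4$ and $q\le0.23$, then (9)–(11) give
$$\Gamma_4\ge\frac\gamma2\,m^2(1+W)\ge\frac{2\gamma}3\,m^2\ge m^2\sqrt q .$$

Suppose $q\ge0.92$, and put $\epsilon=(1-\sqrt q)/2<0.021$. By (E2) and $I(x)\ge f(q)$, we have $H(x^{\star3})\le H(\mathrm{BSC}_q^{\star3})$. Separate the event that all three BSC outputs agree, and use $h_2(t)\le t\log_2(e/t)$ on it. This gives
$$H(x^{\star3})\le\epsilon\,\big[3h_2(\epsilon)+\epsilon^2\log_2(e/\epsilon^3)\big]\le\epsilon/2,$$
since the bracket increases on $[0,0.021]$ and is below $0.46$ at the right endpoint. Hence
$$\Gamma_6\ge\Gamma_4\ge1-4H(x^{\star3})\ge1-2\epsilon=\sqrt q .$$

**Step 3: a convex majorant.** For $d\in\{3,5\}$, let $\xi=\mathcal R_d^{-1}$ and $G(m)=m^\alpha\sqrt{\xi(m)}$. By (4), $m^\alpha\sqrt q\le G(m)$. We show that $G$ is convex. In this step only, $q$ denotes $\xi(m)$.

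Put $j=(d+1)/2\ge2$. By (5), $1-\mathcal R_d(q)=(1-q)^jP(q)$, where $P$ is positive, decreasing and convex. Indeed, $P$ is a sum of products of nonnegative, nonincreasing, convex functions, because the denominators in (5) have only negative real roots. Therefore
$$\mathcal R_d'(q)=(1-q)^{j-1}\big[jP(q)-(1-q)P'(q)\big]$$
is $1-q$ times a positive decreasing function. In particular, $\xi$ is increasing and convex.

Since $t(1-t^2)$ decreases for $t^2\ge1/3$, the function $t\mapsto\mathcal R_d(t^2)$ is concave there. Thus $\sqrt\xi$ is increasing and convex where $q\ge1/3$, and so is $G$.

For $q\le1/3$, put $\rho=m\xi'/\xi$. We have
$$\mathcal R_d'(q)\ge\frac{j(1-m)}{1-q}\ge j(1-q)^{d-1}.$$
Together with $m\le1-(1-q)^d$, this gives
$$\rho=\frac m{q\,\mathcal R_d'(q)}\le\frac1j\sum_{i=0}^{d-1}(1-q)^{-i}<6\le4\alpha .$$
Consequently
$$\frac{m^2G''}{G}=\alpha(\alpha-1)+\alpha\rho-\frac{\rho^2}4+\frac{m^2\xi''}{2\xi}\ge0 .$$

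**Step 4: eight lines.** In Lemma 5, bound $f$ below by its tangent at a point $\eta$. This gives $\Gamma_\ell\ge\lambda m-\mu$ whenever
$$\lambda\le\ell p f'(\eta),\qquad \mu\ge T_\ell(p)+\ell\,[\eta f'(\eta)-f(\eta)],$$
where
$$f'(\eta)=\frac1{4\sqrt\eta}\log_2\frac{1+\sqrt\eta}{1-\sqrt\eta}.$$

Each row of the table satisfies both conditions. Put $m_\pm=\mathcal R_d(q_\pm)$, computed from (5). The entries $T_\ell(p)$ and $m_\pm$ are rounded and are shown for convenience. The last column gives lower bounds for the two numbers $\lambda m_\pm-\mu-m_\pm^\alpha\sqrt{q_\pm}$.

| $\ell$ | $q_-,\ q_+$ | $p$ | $\eta$ | $T_\ell(p)$ | $\lambda$ | $\mu$ | $m_-,\ m_+$ | margins |
|---|---|---|---|---|---|---|---|---|
| 4 | .23, .40 | .30 | .16 | .3021 | .916 | .317 | .48779, .70545 | .015, .014 |
| 4 | .40, .62 | .50 | .36 | .7658 | 1.666 | .854 | .70545, .88690 | .006, .004 |
| 4 | .62, .80 | .70 | .64 | 1.4192 | 2.773 | 1.832 | .88690, .96941 | .007, .015 |
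| 4 | .80, .92 | .80 | .81 | 1.8281 | 3.775 | 2.797 | .96941, .99517 | .021, .009 |
| 6 | .125, .18 | .14 | .0625 | .1634 | .619 | .1664 | .43431, .55583 | .001, .001 |
| 6 | .18, .28 | .20 | .1225 | .3085 | .903 | .321 | .55583, .71819 | .005, .005 |
| 6 | .28, .50 | .35 | .25 | .8105 | 1.664 | .867 | .71819, .91379 | .005, .035 |
| 6 | .50, .92 | .64 | .64 | 2.2109 | 3.803 | 2.829 | .91379, .99968 | .028, .013 |

By Step 3, $\lambda m-\mu\ge G(m)$ throughout each interval $[m_-,m_+]$. This proves the required inequality whenever $m$ lies in one of these intervals.

If $m$ lies below all the intervals, then (4) gives $q<0.23$ for $\ell=4$, which Step 2 covers. For $\ell=6$ it gives $q<1/8$, which is excluded.

If $m$ lies above all the intervals, Step 2 lets us assume $q<0.92$. The last line for each $\ell$ has $\lambda>\alpha$, so $\lambda m-\mu-m^\alpha\sqrt{0.92}$ is increasing on $[m_+,1]$. It is positive at $m_+$, which finishes the proof. ∎

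## 5. Theorem 2 when $r\ge3$ or $\ell\ge6$

In Sections 5 and 6, $I(c)=R$ and $(a,b)$ is a fixed point. Write
$$m=M_1(a),\quad n=M_1(b),\quad q=M_1(x)=m^{r-1}n^g,\quad v=M_1(y)=m^rn^{g-1}.$$
Since $a=x^{\star d}$, this agrees with the notation of Section 3. If $v=0$, then $U\ge0$ by (8). We therefore assume $m,n>0$.

### 5.1 The case $r\ge3$

Here $\ell\ge4$. Since $2r\ge r+3$ and $2g-2\ge g$, we have $v\le m^2\sqrt q$. Proposition 4(A) and (8) give $U\ge0$.

### 5.2 A criterion for $r=2$

For $r=2$ we have $W=n^g$ and $qm=vn$. By (8) and (10),
$$n\Sigma\ge2\ln2=1.38629\ldots\quad\Longrightarrow\quad U\ge0.\tag{13}$$
If $g\ge3$, then (11) gives $n\Sigma\ge\frac12(W^{1/3}+W^{-2/3})$. This function decreases on $(0,1]$, and its value at $1/3$ is $2\cdot3^{-1/3}=1.38672\ldots$. Hence
$$r=2,\quad g\ge3,\quad W\le1/3\quad\Longrightarrow\quad U\ge0.\tag{14}$$

### 5.3 The case $r=2$, $\ell\ge6$

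We have $v\le m^{3/2}\sqrt q$, so Proposition 4(B) and (8) settle the case $q\ge1/8$.

Assume $q<1/8$. Then (9) gives $W<0.3$, so (14) settles $g\ge3$. It remains to treat $g=2$.

**Claim.** $m>1/2$.

Choose $u=0.428$ if $\ell=6$, $u=0.38$ if $\ell=7$, and $u=R/\gamma=(4\ln2)/\ell$ if $\ell\ge8$. The bound $f(u)\ge\gamma(u+u^2/6+u^3/15)$ gives $f(u)\ge R$. Therefore $M_1(c)\le u$. These choices also satisfy
$$u^2d<1,\qquad u\,(2\sqrt{3d+1}-1)<3.\tag{15}$$
For $\ell\ge8$ both left sides decrease with $\ell$, so it suffices to check $\ell=6,7,8$.

Since $b=c\star y$, inequality (3) gives $1-n\ge(1-u)(1-m^2n)$. Equivalently,
$$n\,[1-(1-u)m^2]\le u .$$
By (4), $q\ge1-(1-m)^{1/d}$. Hence
$$\frac1{n^2}=\frac mq\le\sum_{j=0}^{d-1}(1-m)^{j/d}\le d-\frac{d-1}2\,m .$$
Combining the last two displays gives
$$[1-(1-u)m^2]^2\le u^2\Big(d-\frac{d-1}2\,m\Big).$$
The left side is concave on $[0,1/2]$, and the right side is affine. By (15), the inequality fails at both $m=0$ and $m=1/2$. It therefore fails on the whole interval, which proves the claim.

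Now $n^2=q/m<1/4$. If $n\le0.42$, then (11) gives $n\Sigma\ge\frac12(n+1/n)>1.4$.

Suppose $0.42\le n\le0.5$. The quantity $[1-(1-mW)^j]/m$ is nonincreasing in $m$. Keeping $j\le4$ in (11), and using $m>1/2$ and $W\le1/4$, we obtain
$$\Sigma\ge\sum_{j=0}^4\big[2(1-W/2)^j-1\big]=5-10W+5W^2-\tfrac54W^3+\tfrac18W^4\ge5-10W+4.6W^2 .$$
Thus $n\Sigma\ge5n-10n^3+4.6n^5$. This polynomial is concave on $[0.42,0.5]$ and exceeds $1.39$ at both endpoints. In both ranges of $n$, (13) gives $U\ge0$.

## 6. Theorem 2 when $r=2$, $g\ge3$ and $\ell\in\{3,4,5\}$

By (14), we may assume $W>1/3$. Put
$$A_k=M_k(a),\qquad B_k=M_k(b),\qquad t_k=B_k^{g/3}\le B_k,\qquad z_k=t_k\sqrt{A_k},$$
and write $t=t_1=W^{1/3}$. Each of these four sequences is positive and nonincreasing. By Lyapunov's inequality, the $k$-th root of its $k$-th term is nondecreasing. We distinguish two cases.

### 6.1 The case $z_1<2/3$

We use the following constants and polynomials.

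| $\ell$ | $u$ | $u/R$ | $t_-$ | $t_+$ | $Q(W)$ | $t_+Q(t_+^3)$ exceeds |
|---|---|---|---|---|---|---|
| 3 | .77 | 1.155 | .79 | .8867 | $2-W$ | 1.1552 |
| 4 | .61 | 1.22 | .69 | .835 | $3-\frac72W+\frac32W^2$ | 1.228 |
| 5 | .51 | 1.275 | .69 | .805 | $3-\frac{10}3W+\frac43W^2$ | 1.307 |

The three values of $f(u)$ exceed $0.667$, $0.501$ and $0.408$, respectively. So $f(u)>R$, and (E2) gives
$$I(c\boxtimes y)\le\sum_k\gamma_ku^kV_k,\qquad V_k=M_k(y)=A_k^2B_k^{g-1}.$$
In (6), keep every $j$ when $k=1$, and only $j=0,1$ when $k\ge2$. Since $M_k(x)=A_kB_k^g$ and $B_k\ge t_k$, the first inequality of (8) yields
$$U\ge\gamma V_1\,[R\,t\,\Sigma-u]+\sum_{k\ge2}\gamma_kV_k\,\big[R\,t_k(2-t_k^3)-u^k\big].\tag{16}$$
We show that every bracket is nonnegative.

*The terms $k\ge2$.* We have $t\ge t_-$, because $W>1/3$ in all cases and $W\ge1/2$ when $\ell=3$. Thus $t_k\in[t_-^k,1]$. The bracket is concave in $t_k$, so it suffices to check the two endpoints. Both checks follow from the inequalities
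$$u^2\le R,\qquad u\le t_-,\qquad (u/t_-)^2\le R\,(2-t_-^6),$$
which hold in each row.

*The term $k=1$.* Since $q=z_1^2t<\frac49t$, (9) gives
$$d\,t^3-\tfrac49(d-1)\,t-1<0 .$$
This cubic has exactly one positive root and is positive at $t_+$. Hence $t<t_+$.

For $\ell=3$ we have $\Sigma=2-W=Q(W)$. For $\ell=4,5$, keep $j=0,1,2$ in $\Sigma$ and use $m_2\le2q-q^2$. By (9), $q\ge(dW-1)/(d-1)$, so
$$\Sigma\ge3-3W+qW\ge Q(W).$$
The derivatives of $tQ(t^3)$ in the three cases are
$$2-4W,\qquad 3-14W+\tfrac{21}2W^2,\qquad 3-\tfrac{40}3W+\tfrac{28}3W^2 .$$
The first is nonpositive on $[1/2,1]$, and the other two are negative on $[1/3,1]$. Therefore
$$t\Sigma\ge t_+Q(t_+^3)>u/R .$$
By (16), $U\ge0$.

### 6.2 The case $z_1\ge2/3$

By (7), $U=\sum_k\gamma_k\,\kappa(A_k,B_k)$, where
$$\kappa(A,B)=B-R(1-A)-(2-R)A(1-A)B^g-A^2\big[(g-1)B^{g-1}-(g-2)B^g\big].$$
We first reduce to $R=2/3$ and $g=3$. The derivative in $R$ is $-(1-A)(1-AB^g)\le0$.

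Next, vary $g$ as a real parameter with $B^g$ fixed, and put $\beta=-\ln B$. Then $\partial_gB=B\beta/g$. The derivative of the square bracket is
$$B^g\Big[e^\beta-1-\frac{g-1}g\,\beta e^\beta\Big]\le\frac{B^{g-1}\beta}g\le\frac{B\beta}g,$$
where we used $e^\beta-1\le\beta e^\beta$. So $\kappa$ is nondecreasing in $g$ at fixed $B^g$.

It follows that $\kappa(A_k,B_k)\ge\kappa_*(A_k,t_k)$, where
$$\kappa_*(A,t)=t-\tfrac23+\tfrac23A-\tfrac43At^3-2A^2t^2+\tfrac73A^2t^3 .$$
Define
$$\phi(z)=(1-z)^2\min\{z,\ 2z-\tfrac23\}.$$
The next two lemmas give $U\ge\sum_k\gamma_k\phi(z_k)\ge0$.

**Lemma 6.** *For $A,t\in(0,1]$, we have $\kappa_*(A,t)\ge\phi(t\sqrt A)$.*

*Proof.* Put $z=t\sqrt A$. If $z=1$, both sides vanish. Otherwise write $\sqrt A=1-(1-z)h$ with $h\in[0,1]$, and put $P=3z-4z^3$. Then
$$3\kappa_*+2=P/\sqrt A+7z^3\sqrt A+(2-6z^2)A,$$
which rearranges to
$$\frac{3\kappa_*}{(1-z)^2}=3z+(11z^2-z-4)\,h+\big(P/\sqrt A+2-6z^2\big)h^2.\tag{17}$$

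Suppose $z\ge2/3$. We must show that (17) is at least $3z$. The coefficient of $h$ is positive, and $h\ge h^2$. It therefore suffices to show that the sum of the two coefficients, $5z^2-z-2+P/\sqrt A$, is nonnegative. Since $z\le\sqrt A\le1$, this sum is at least
$$\min\{5z^2+2z-2-4z^3,\ z^2-z+1\}.$$
The first polynomial is concave on $[2/3,1]$ and positive at both endpoints. The second is always positive.

Suppose $z\le2/3$. We must show that (17) is at least $6z-2$. Here $P\ge0$ and $1/\sqrt A\ge1+(1-z)h$. After this substitution, the difference between (17) and $6z-2$ becomes
$$(2-3z)\,[1-(1+2z)h]^2+zh\,\big\{(1-z)-2(1+z-4z^2)h+(1-z)(3-4z^2)h^2\big\}.$$
By the AM–GM inequality, the expression in braces is nonnegative provided
$$(1-z)\sqrt{3-4z^2}\ge1+z-4z^2 .$$
For $z\le1/2$, the square root exceeds $1.4$, and $4z^2-2.4z+0.4>0$. For $1/2\le z\le2/3$, the square root exceeds $1$, and $4z^2-2z\ge0$. ∎

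**Lemma 7.** *Let $1\ge z_1\ge z_2\ge\dots>0$, with $z_k^{1/k}$ nondecreasing and $z_1\ge2/3$. Then $\sum_k\gamma_k\phi(z_k)\ge0$.*

*Proof.* **Reduction to a geometric sequence.** The function $\phi$ increases on $[0,5/9]$ and decreases on $[5/9,1]$. If every $z_k\ge5/9$, then every term is nonnegative.

Otherwise, let $K$ be the last index with $z_K\ge5/9$, and put $\zeta=z_K^{1/K}$. Then
$$5/9\le z_k\le\zeta^k\quad(k\le K),\qquad \zeta^k\le z_k<5/9\quad(k>K).$$
So $\phi(z_k)\ge\phi(\zeta^k)$ for every $k$. Also $\zeta=e^{-\tau}$ with $0<\tau\le\tau_0:=\ln(3/2)<0.406$.

Put $\chi(\sigma)=\phi(e^{-\sigma})/\sigma^2$, with $\chi(0)=1$. Then
$$\sum_k\gamma_k\phi(\zeta^k)=\frac{\gamma\tau}2(S_1+S_2),\qquad S_1=\tau\sum_{k\ge1}\chi(k\tau),\qquad S_2=\tau\sum_{k\ge1}\frac{\chi(k\tau)}{2k-1}.$$

**The integral of $\chi$.** Write $z=e^{-\sigma}$, $\omega=((1-z)/\sigma)^2$ and $\chi_0=\omega\,(2z-\frac23)$. Then $\chi=\omega z$ on $[0,\tau_0]$, and $\chi=\chi_0$ afterwards.

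The function $\omega$ is the Laplace transform of the tent $E(p)=(1-|p-1|)_+$. Hence $\chi_0$ is the Laplace transform of
$$F(p)=2E(p-1)-\tfrac23E(p).$$
Consequently
$$\int_0^\infty\chi_0\,d\sigma=\int_0^3\frac{F(p)}p\,dp=6\ln3-\frac{28}3\ln2>0.12229 .$$
On $[0,\tau_0]$ we have $\omega/z=\big(\sinh(\sigma/2)/(\sigma/2)\big)^2<1.014$. Thus
$$\int_0^{\tau_0}(\chi_0-\chi)\,d\sigma\le1.014\int_{2/3}^1\big(z-\tfrac23\big)\,dz=\frac{1.014}{18}.$$
It follows that $\int_0^\infty\chi>0.0659$.

**The negative part of $\chi$.** On $[0,\ln3]$, the function $\chi$ is nonnegative and decreasing. For $\sigma\ge\ln3$, put $\psi(\sigma)=-\phi(e^{-\sigma})$. Then $\psi(\ln3)=0$ and
$$0\le\psi'=z(1-z)\big(\tfrac{10}3-6z\big)\le0.35 .$$
Indeed, the maximum is $0.3459\ldots$, attained at the smaller root of $27z^2-28z+5$.

Let $\theta(\sigma)=0.35\,(\sigma-\ln3)_+/\sigma^3$. It follows that
$$\chi\ge-\sigma\theta,\qquad \chi'\le2\theta .$$
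The function $\theta$ is unimodal, with
$$\int_0^\infty\theta=\frac{0.35}{2\ln3}<0.16,\qquad \max\theta=\frac{1.4}{27\ln^23}<0.043 .$$

**Bound on $S_1$.** We bound the total decrease of $\chi'$.

* On $[0,\tau_0]$, $\chi=\omega z$ is a product of positive, decreasing, convex functions, so it is convex.
* At $\tau_0$, the derivative jumps down by $\chi(\tau_0)=2/(27\tau_0^2)<0.451$.
* The function $F$ is negative on $(0,5/4)$ and positive on $(5/4,3)$. Hence $e^{5\sigma/4}\chi_0''(\sigma)$ is decreasing. So on $(\tau_0,\infty)$, $\chi'$ first increases and then decreases to its limit $0$. Its total decrease there is at most $2\max\theta<0.086$.

The total decrease of $\chi'$ is therefore less than $0.537$. The error of the trapezoid rule with step $\tau$ is the integral against $d\chi'$ of a kernel with values in $[0,\tau^2/8]$. Hence
$$S_1\ge0.0659-\frac\tau2-\frac{0.537}8\,\tau^2 .$$

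**Bound on $S_2$.** Since $2\tau_0<\ln3$,
$$\chi(\tau)+\tfrac13\chi(2\tau)\ge\chi(\tau_0)+\tfrac13\chi(2\tau_0)>0.485 .$$
For $k\ge3$ we have $k/(2k-1)\le3/5$. Unimodality gives $\tau\sum_k\theta(k\tau)\le0.16+0.043\tau$. Thus
$$S_2\ge0.485\,\tau-0.6\,\tau\,(0.16+0.043\,\tau).$$

Adding the two bounds and using $\tau<0.406$ gives
$$S_1+S_2\ge0.0659-0.111\,\tau-0.093\,\tau^2>0.005 .\qquad∎$$

Sections 5 and 6 cover every triple outside $\mathcal E$. This proves Theorem 2.

## 7. Proof of Theorem 1

Let $(\ell,r,g)\notin\mathcal E$.

**Proposition 8.** *If $C=C(c)>R$, then every fixed point $(a,b)\ne\mathsf e$ of $\mathsf T_c$ satisfies*
$$U(a,b;c)\ge(8\ell)^{-2g}\,(C-R).$$

*Proof.* We degrade the channel to capacity $R$ and apply Descent. A similar comparison, with an upgraded channel, appears in [3].

Put $\varepsilon=1-R/C$ and $c'=(1-\varepsilon)c+\varepsilon\Delta_0$. Then $I(c')=R$ and $(a,b)\preceq\mathsf T_{c'}(a,b)$. Descent and Theorem 2 give $U(a,b;c')\ge0$.

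Only the last term of $U$ depends on the channel. By (1) and (2),
$$\begin{aligned}U(a,b;c)&\ge H(c'\star y^{\star g})-H(c\star y^{\star g})\\&=\varepsilon\,[I(c)-I(c\boxtimes y^{\star g})]\\&\ge(C-R)\,[1-M_1(y^{\star g})]\ \ge\ (C-R)\,Z(y)^{2g}.\end{aligned}$$

It remains to show that $\zeta=Z(y)$ is at least $1/(8\ell)$. We follow the separation argument of [1, Lemma 6.1]. Since $(a,b)\neq\mathsf e$, we have $\zeta>0$, and we may assume $\zeta\le1/2$.

Put $y_0=a^{\boxtimes(r-1)}\boxtimes b^{\boxtimes(g-1)}$. Then $x=y_0\boxtimes b$, and $y$ is degraded from both $y_0$ and $b$. So $Z(x)\le2\zeta$, and $Z(a)=Z(x)^d\le4\zeta^2$.

Also $Z(b)=Z(c)\zeta^{g-1}$, with $Z(c)\le\sqrt{1-R}\le1-R/2$. Using $(g-1)\zeta^{g-2}\le1$, we obtain
$$\zeta\le rZ(a)+(g-1)Z(b)\le4r\zeta^2+(1-R/2)\,\zeta .$$
Hence $\zeta\ge R/(8r)=1/(8\ell)$. ∎

Proposition 8 and Saturation prove part (i). Together with [1, Theorem 1.2], this proves the classification.

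**Proof of part (ii).** For $j\ge4$, put $\delta_j=(1-R)/j$ and
$$\mathcal C_j=\{c:\ C(c)\ge R+\delta_j\}.$$
Choose $w_j$ as in (i) for $\delta=\delta_j$, and put $L_j=jw_j$.

The set $\mathcal C_j$ is weakly compact, and both convolutions are weakly continuous [10, §II]. The average density-evolution error of each variable type is therefore continuous in $c$ at each iteration. By (i), it decreases to zero as the number of iterations grows. Dini's theorem gives an iteration count for which both errors are at most $1/j$ throughout $\mathcal C_j$.

Fix this count. On any graph, the BP error probability of a variable depends only on the channel and on the isomorphism type of a neighbourhood of fixed radius. Here nodes are marked by their section and type, and ties are broken symmetrically. There are finitely many such neighbourhood types.

Explore the neighbourhoods of two independent uniform variables of the same type. Only boundedly many sockets are exposed, and each matching group has size proportional to $M$. So, with probability $1-O(1/M)$, the two neighbourhoods can be coupled to two independent computation trees of density evolution. This is the standard argument of [13]; see also [1, §9].

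By Chebyshev's inequality, the empirical distribution of neighbourhood types converges in probability to the tree distribution. Choose $M$ and one graph for which the total variation distance is at most $1/j$ for both variable types. This choice does not involve the channel. On this graph, both average BP errors are at most $2/j$ for every $c\in\mathcal C_j$.

Finally we determine the rate, following [1, Proposition 9.1]. Let $N=L_jM$, let $X$ be a uniform codeword including its punctured bits, and let $X_{\rm tx}$ be its transmitted part. The transmitted code has dimension $k=H(X_{\rm tx})$, where $H$ now denotes Shannon entropy. There are $(1+R)N$ active variables and at most $(L_j+w_j-1)M$ nontrivial checks, so
$$H(X)\ge N(R-1/j).$$

Let $Y$ be the output when $X_{\rm tx}$ is sent over the erasure channel of capacity $R+\delta_j$. This channel belongs to $\mathcal C_j$. Fano's inequality, applied bit by bit, gives
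$$H(X\mid Y)\le2N\,h_2(2/j)=o(N).$$
Therefore
$$k\ge I(X;Y)\ge N(R-o(1)),$$
$$k\le I(X_{\rm tx};Y)+H(X\mid Y)\le N(R+\delta_j+o(1)).$$
Thus $k/N\to R$. ∎
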